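\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\refitem}{\par\smallskip\noindent\hangindent=20pt\hangafter=1 }

\begin{document}

\begin{center}
{\Large\bf A short proof of weighted approximations for partial sum processes in the domain of attraction of the normal law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{125mm}
Let $S_n$ be a centered random walk whose step is in the domain of attraction of the normal law. Cs\"org\H{o}, Szyszkowicz and Wang used Sakhanenko's strong approximation to approximate $\{S_{[nt]},\,0\le t\le1\}$ by a Wiener process in weighted sup-norms, for the optimal classes of weights. We give a short proof of their theorem by Skorokhod embedding. The embedding times grow at most linearly with high probability, and this reduces the behaviour of the walk near $t=0$ to that of a Wiener process. The self-normalized version follows.
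\end{minipage}
\end{center}

\section{Introduction and main results}

Consider independent copies $X_1,X_2,\dots$ of a non-degenerate random variable $X$ with $EX=0$, and put $S_n=X_1+\dots+X_n$, $S_0=0$. We write $X\in$ DAN when $X$ is in the domain of attraction of the normal law. By the classical criterion (Feller, 1971, Section XVII.5), this holds if and only if
\[
l(x)=EX^2I(|X|\le x)
\]
is slowly varying at infinity. The variance may be infinite. With $b=\inf\{x\ge1:l(x)>0\}$, the norming constants $b_n>0$ are given by
\[
\eta_n=\inf\{s\ge b+1:\ l(s)/s^2\le 1/n\},\qquad b_n^2=n\,l(\eta_n).
\]
Given a standard Wiener process $\{W(t),\,0\le t<\infty\}$ on the same probability space, set
\[
\Delta_n(t)=S_{[nt]}/b_n-W(nt)/\sqrt n,\qquad 0\le t\le 1.
\]
A weighted approximation asks that $\Delta_n$ stay small after division by a function that may vanish at the origin. The weights form the class $Q$ of positive functions $q$ on $(0,1]$ that are nondecreasing near zero and satisfy $\inf_{\delta\le t\le1}q(t)>0$ for each $\delta\in(0,1)$. They are classified by the integral
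\[
I(q,c)=\int_{0+}^1t^{-1}\exp\big(-cq^2(t)/t\big)\,dt,\qquad c>0.
\]
The purpose of this note is to give a simple proof of the main theorem of Cs\"org\H{o}, Szyszkowicz and Wang [CsSzW] (2008, Theorem 1).

\begin{theorem}\label{th1}
Let $X\in$ {\rm DAN} and $EX=0$. The sequence $X_1,X_2,\dots$ and a standard Wiener process $W$ can be defined on one probability space so that, for every $q\in Q$, the following hold as $n\to\infty$.
\begin{itemize}
\item[\rm(a)] If $I(q,c)<\infty$ for all $c>0$, then $\displaystyle\sup_{0<t\le1}|\Delta_n(t)|/q(t)=o_P(1)$.
\item[\rm(b)] If $I(q,c)<\infty$ for some $c>0$, then $\displaystyle\sup_{0<t\le1}|\Delta_n(t)|/q(t)=O_P(1)$.
\item[\rm(c)] There are positive constants $\tau_n\to0$ such that $\displaystyle\sup_{\tau_n\le t\le1}|\Delta_n(t)|/q(t)=o_P(1)$.
\end{itemize}
\end{theorem}

{\bf Remark 1.} The original statement has $1/n\le t\le1$ in (a) and (b), and assumes in (c) that $I(q,c)<\infty$ for some $c$. It is therefore contained in the one above. We obtain (a) and (b) together from a single inequality: whenever $I(q,c)<\infty$,
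\begin{equation}\label{main}
\limsup_{n\to\infty}P\Big(\sup_{0<t\le1}|\Delta_n(t)|/q(t)>x\Big)\le\frac{32\,c}{x^2},\qquad x>0.
\end{equation}

Theorem 2 of CsSzW (2008), on self-normalized sums, is a consequence. Let $V_n^2=X_1^2+\dots+X_n^2$, with the convention $0/0=0$.

\begin{corollary}\label{cor1}
Theorem \ref{th1} remains true with $S_{[nt]}/V_n$ in place of $S_{[nt]}/b_n$.
\end{corollary}

The proof in CsSzW (2008) truncates each $X_j$ at its own level $\eta_j$ and couples the truncated variables with normal ones by an inequality of Sakhanenko. It then bounds the coupling error and the truncation error with the weight $t^{1/2}$. These finer estimates are not needed for Theorem \ref{th1}, and we do not reprove them. Instead we write $S_{[nt]}/b_n$ exactly as a Wiener process read at a random time $\theta_n(t)$. Away from zero, $\theta_n(t)$ is close to $t$. Near zero it is enough to know that $\theta_n(t)\le Kt$ with probability at least $1-1/K-o(1)$, which comes from Doob's inequality. Besides the criterion for DAN, we quote only Skorokhod's embedding and textbook facts on martingales and the Wiener process.

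Section \ref{sec2} contains the proofs of Theorem \ref{th1} and Corollary \ref{cor1}. The two properties of $\theta_n$ are stated there as Proposition \ref{pro1} and are verified in Section \ref{sec3}.

We close the section with earlier work and the sources of the ideas used. Weighted weak convergence of partial sum processes goes back to O'Reilly (1974). Weighted approximations were obtained by Cs\"org\H{o} and Horv\'ath (1988) with more than two moments, and by Szyszkowicz (1996, 1997) with two. For unweighted invariance principles in probability in DAN, see Philipp (1980) and CsSzW (2003). Proving an invariance principle by embedding is the method of Skorokhod (1965); see also Breiman (1968, Chapter 13). For strong approximation with infinite variance, see Mijnheer (1980) and Balan and Zamfirescu (2006), the latter by embedding. Normal summands with varying variances appear in Major (1979), and our comparison (\ref{gauss}) of such sums with a single Wiener process is a continuous-time form of a step in CsSzW (2003, 2008). CsSzW (2008) also combine the monotonicity of $q$ with a deterministic time change bounded by $t$, for their Gaussian sums. We apply that idea to the walk itself, with a random time change. Linear bounds in probability on random time changes are familiar from empirical and quantile processes (cf.\ Pyke and Shorack, 1968).

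\section{Proofs of the main results}\label{sec2}

We begin with three lemmas. The first is Skorokhod's embedding, in the form due to Dubins (1968); see Ob\l\'oj (2004, Sections 2.3 and 3.2). It requires no second moment.

\begin{lemma}\label{lem1}
Let $E|X|<\infty$, $EX=0$, and let $B$ be a standard Wiener process. There is an a.s.\ finite stopping time $T$ of $B$ such that $B(T)=_dX$ and the martingale $\{B(t\wedge T),\,t\ge0\}$ is uniformly integrable.
\end{lemma}

The second collects standard consequences of slow variation. We include their proofs.

\begin{lemma}\label{lem2}
Let $X\in$ {\rm DAN}. Then, as $x\to\infty$,
\begin{equation}\label{tails}
x\,E|X|I(|X|>x)=o(l(x)),\qquad EX^4I(|X|\le x)=o(x^2l(x)).
\end{equation}
Moreover, $b_n\to\infty$, $n\,l(b_n)=b_n^2$ for all large $n$, and $l(\eta_{\lceil ns\rceil})/l(\eta_n)\to1$ for each $s\in(0,1]$.
\end{lemma}

\noindent{\bf Proof.} Fix $\epsilon\in(0,1)$, and take $x$ so large that $l(2y)\le(1+\epsilon)l(y)$ for $y\ge x$. Then
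\begin{align*}
x\,E|X|I(|X|>x)&\le\sum_{j\ge0}2^{-j}\big(l(2^{j+1}x)-l(2^jx)\big)\le\frac{2\epsilon}{1-\epsilon}\,l(x),\\
EX^4I(|X|\le x)&\le\epsilon^2x^2l(x)+x^2\big(l(x)-l(\epsilon x)\big),
\end{align*}
and (\ref{tails}) follows. By right-continuity, $\eta_n^2\ge n\,l(\eta_n)\ge n\,l(b+1)\to\infty$. Once $\eta_n>b+1$, letting $s\uparrow\eta_n$ in $s^2<n\,l(s)\le n\,l(\eta_n)$ gives $\eta_n^2=n\,l(\eta_n)$. Thus $b_n=\eta_n$ for large $n$.

Finally, let $m=\lceil ns\rceil$ and $y=2\eta_m/s$. Then $l(y)/y^2\sim s^2/(4m)\le1/(4n)$. Hence $\eta_m\le\eta_n\le y$ for large $n$, while $l(y)\sim l(\eta_m)$. \qed

\medskip
The third lemma is a quantitative form of the easy half of the integral test of Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason (1986), with the usual dyadic proof. We write $f^*(u)=\sup_{0\le s\le u}|f(s)|$.

\begin{lemma}\label{lem3}
Let $W$ be a standard Wiener process, and let $q$ be positive and nondecreasing on $(0,\delta]$. For $K,\lambda>0$,
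\[
P\Big(\sup_{0<t\le\delta}W^*(Kt)/q(t)>\lambda\Big)\le3\int_0^\delta s^{-1}\exp\Big(-\frac{\lambda^2q^2(s)}{8Ks}\Big)\,ds.
\]
\end{lemma}

\noindent{\bf Proof.} Put $t_j=2^{-j}\delta$, $j\ge0$. If $W^*(Kt)>\lambda q(t)$ for some $t\in(t_{j+1},t_j]$, then $W^*(Kt_j)>\lambda q(t_{j+1})$. Since $P(W^*(u)>y)\le2e^{-y^2/(2u)}$, this has probability at most
\[
2\exp\Big(-\frac{\lambda^2q^2(t_{j+1})}{2Kt_j}\Big)\le\frac2{\log2}\int_{t_{j+2}}^{t_{j+1}}s^{-1}\exp\Big(-\frac{\lambda^2q^2(s)}{8Ks}\Big)\,ds,
\]
because $q(s)\le q(t_{j+1})$ and $t_j\le4s$ in the range of integration. Sum over $j$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} {\it The construction.} Start from a standard Wiener process $W$. Let $\sigma(s)=l(\eta_{\lceil s\rceil})^{1/2}$, $s>0$. This is a positive nondecreasing step function, and $b_n=\sqrt n\,\sigma(n)$. Define $B$ on $[0,\infty)$ by
\[
B\Big(\int_0^t\sigma^2(s)\,ds\Big)=\int_0^t\sigma(s)\,dW(s),\qquad t\ge0.
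\]
The right side is continuous, centered and Gaussian, with independent increments and variance $\int_0^t\sigma^2$. Hence $B$ is a standard Wiener process.

Put $U_0=0$. For $j=1,2,\dots$, apply the stopping rule of Lemma \ref{lem1} to the Wiener process $B^{(j)}(t)=B(U_{j-1}+t)-B(U_{j-1})$, call the resulting time $T_j$, and put $U_j=U_{j-1}+T_j$. By the strong Markov property, the pairs $(T_j,B^{(j)}(\cdot\wedge T_j))$ are i.i.d. So $X_j:=B^{(j)}(T_j)$ are independent copies of $X$, and $S_k=B(U_k)$. With
\[
B_n(t)=B(b_n^2t)/b_n,\qquad W_n(t)=W(nt)/\sqrt n,\qquad\theta_n(t)=U_{[nt]}/b_n^2,
\]
both $B_n$ and $W_n$ are standard Wiener processes, and
\begin{equation}\label{rep}
\Delta_n(t)=B_n(\theta_n(t))-W_n(t).
\end{equation}
We need two facts about $\theta_n$, which are proved in Section \ref{sec3}.

\begin{proposition}\label{pro1}
As $n\to\infty$,
\begin{equation}\label{clock1}
\sup_{0\le t\le1}|\theta_n(t)-t|=o_P(1),
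\end{equation}
and, for every $K>0$,
\begin{equation}\label{clock2}
P\big(\theta_n(t)>Kt\text{ for some }t\in(0,1]\big)\le1/K+o(1).
\end{equation}
\end{proposition}

{\it The unweighted approximation.} Let $r_n(s)=\sigma(ns)/\sigma(n)$ and $\alpha_n(t)=\int_0^tr_n^2(s)\,ds$. On $(0,1]$ we have $0<r_n\le1$, and $r_n\to1$ pointwise by Lemma \ref{lem2}. Hence $\alpha_n(t)\to t$ uniformly on $[0,1]$. The definition of $B$ gives $B_n(\alpha_n(t))=\int_0^tr_n(s)\,dW_n(s)$, so by Doob's inequality
\begin{equation}\label{gauss}
E\sup_{0\le t\le1}|B_n(\alpha_n(t))-W_n(t)|^2\le4\int_0^1(1-r_n(s))^2\,ds\to0.
\end{equation}
By (\ref{clock1}), $\sup_{t\le1}|\theta_n(t)-\alpha_n(t)|=o_P(1)$. The law of the modulus of continuity of $B_n$ on $[0,2]$ does not depend on $n$, so $\sup_{t\le1}|B_n(\theta_n(t))-B_n(\alpha_n(t))|=o_P(1)$. With (\ref{rep}) and (\ref{gauss}) this gives $\sup_{t\le1}|\Delta_n(t)|=o_P(1)$. Therefore, for every $q\in Q$ and $\delta\in(0,1)$,
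\begin{equation}\label{away}
\sup_{\delta\le t\le1}|\Delta_n(t)|/q(t)=o_P(1).
\end{equation}

{\it Part {\rm(c)}.} By (\ref{away}), there are integers $n_2<n_3<\cdots$ such that
\[
P\Big(\sup_{1/m\le t\le1}|\Delta_n(t)|/q(t)>1/m\Big)\le1/m\qquad\text{for }n\ge n_m.
\]
Take $\tau_n=1/m$ for $n_m\le n<n_{m+1}$.

\medskip
{\it Parts {\rm(a)} and {\rm(b)}.} Suppose that $I(q,c)<\infty$. To prove (\ref{main}), put $K=x^2/(32c)$. We may assume $K\ge1$, since otherwise (\ref{main}) is trivial. Outside the event in (\ref{clock2}), the representation (\ref{rep}) yields
\[
|\Delta_n(t)|\le B_n^*(Kt)+W_n^*(Kt),\qquad0<t\le1.
\]
Let $\delta$ be so small that $q$ is nondecreasing on $(0,\delta]$. Apply Lemma \ref{lem3} to $B_n$ and to $W_n$ with $\lambda=x/2$, so that $\lambda^2/(8K)=c$, and use (\ref{away}) on $[\delta,1]$. We get
\[
\limsup_{n\to\infty}P\Big(\sup_{0<t\le1}|\Delta_n(t)|/q(t)>x\Big)\le\frac1K+6\int_0^\delta s^{-1}e^{-cq^2(s)/s}\,ds.
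\]
Letting $\delta\downarrow0$ proves (\ref{main}). Part (a) follows from (\ref{main}) as $c\downarrow0$, and part (b) as $x\to\infty$. Note that the supremum is a.s.\ finite for each $n$. Indeed, $S_{[nt]}=0$ for $t<1/n$, and Lemma \ref{lem3} with $\lambda\to\infty$ shows that
\begin{equation}\label{finite}
\sup_{0<t\le1}|W_n(t)|/q(t)=_d\sup_{0<t\le1}|W(t)|/q(t)<\infty\quad\text{a.s.}
\end{equation}
This proves Theorem \ref{th1}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} By Lemma \ref{lem2}, $nP(|X|>b_n)\to0$, and $b_n^{-2}\sum_{j\le n}X_j^2I(|X_j|\le b_n)$ has mean $1$ for large $n$ and variance $o(1)$. Hence $V_n/b_n\to_P1$. When $V_n>0$,
\[
S_{[nt]}/V_n-W_n(t)=(b_n/V_n)\,\Delta_n(t)+(b_n/V_n-1)\,W_n(t).
\]
In view of (\ref{finite}), parts (a) and (b) carry over. So does (\ref{away}), and with it part (c). \qed

\section{Proof of Proposition \ref{pro1}}\label{sec3}

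Let $B$ and $T$ be as in Lemma \ref{lem1}, and write $X=B(T)$. We truncate $T$ by stopping the path when it reaches $\pm x$. Put
\[
T'=T\wedge\inf\{t:|B(t)|=x\},\qquad Y=B(T'),\qquad G=\{T'<T\}.
\]
By uniform integrability, $Y=E(X\mid\mathcal F_{T'})$, where $\mathcal F_{T'}$ is the $\sigma$-field of $B$ up to time $T'$. Since $G\in\mathcal F_{T'}$ and $|Y|=x$ on $G$,
\[
xP(G)=E|Y|I(G)\le E|X|I(G)\le\tfrac12\,xP(G)+E|X|I(|X|>x/2).
\]
Thus (\ref{tails}) gives, as $x\to\infty$,
\begin{equation}\label{G}
P(G)=o(l(x)/x^2).
\end{equation}
Off $G$ we have $Y=X$ and $|X|\le x$. So for $p=2,4$ the moments $EY^p$ and $EX^pI(|X|\le x)$ differ by at most $x^pP(G)$. By (\ref{G}) and (\ref{tails}), it follows that $EY^2\sim l(x)$ and $EY^4=o(x^2l(x))$.

Now stop the martingales $B^2(t)-t$ and $B^4(t)-6tB^2(t)+3t^2$ at the bounded time $R=T'\wedge u$. This gives $ER=EB^2(R)$ and
\[
ER^2\le2E\big(RB^2(R)\big)\le2\big(ER^2\,EB^4(R)\big)^{1/2},
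\]
that is, $ER^2\le4EB^4(R)$. As $|B(R)|\le x$, we may let $u\to\infty$ to obtain
\begin{equation}\label{mom}
ET'=EY^2\sim l(x),\qquad ET'^2\le4EY^4=o(x^2l(x)).
\end{equation}

Take $x=b_n$, so that $l(x)=b_n^2/n$ for large $n$. Truncate each $T_j$ in this way, using the path $B^{(j)}$, and put $\xi_j=nT_j'/b_n^2$. For each $n$ the $\xi_j$ are nonnegative and i.i.d. By (\ref{G}) and (\ref{mom}),
\[
nP(T_1'\ne T_1)\to0,\qquad E\xi_1\to1,\qquad E\xi_1^2=o(n).
\]
Hence, outside an event of probability $o(1)$,
\[
\theta_n(t)=\frac1n\sum_{j=1}^{[nt]}\xi_j\qquad\text{for all }t\in[0,1].
\]
Kolmogorov's inequality gives
\[
P\Big(\max_{k\le n}\Big|\sum_{j=1}^k(\xi_j-E\xi_1)\Big|>\epsilon n\Big)\le\frac{E\xi_1^2}{\epsilon^2n}\to0,\qquad\epsilon>0,
\]
and (\ref{clock1}) follows. The averages $k^{-1}(\xi_1+\dots+\xi_k)$ form a nonnegative reverse martingale, so Doob's inequality gives
\[
P\Big(\max_{k\le n}\frac1k\sum_{j=1}^k\xi_j>K\Big)\le\frac{E\xi_1}K\to\frac1K.
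\]
Since $[nt]/n\le t$, this proves (\ref{clock2}). \qed

\bigskip
\begin{center}{\large\bf REFERENCES}\end{center}

\refitem Balan, R. and Zamfirescu, I.-M. (2006). Strong approximation for mixing sequences with infinite variance. {\it Electron. Comm. Probab.} {\bf 11}, 11--23.

\refitem Breiman, L. (1968). {\it Probability}. Addison-Wesley, Reading, MA.

\refitem Cs\"org\H{o}, M., Cs\"org\H{o}, S., Horv\'ath, L. and Mason, D.M. (1986). Weighted empirical and quantile processes. {\it Ann. Probab.} {\bf 14}, 31--85.

\refitem Cs\"org\H{o}, M. and Horv\'ath, L. (1988). Nonparametric methods for changepoint problems. In {\it Handbook of Statistics} {\bf 7}, 403--425. North-Holland, Amsterdam.

\refitem Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for self-normalized partial sums processes. {\it Ann. Probab.} {\bf 31}, 1228--1240.

\refitem Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2008). On weighted approximations in $D[0,1]$ with applications to self-normalized partial sum processes. {\it Acta Math. Hungar.} {\bf 121}, 307--332. arXiv:0711.1384.

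\refitem Dubins, L.E. (1968). On a theorem of Skorohod. {\it Ann. Math. Statist.} {\bf 39}, 2094--2097.

\refitem Feller, W. (1971). {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York.

\refitem Major, P. (1979). An improvement of Strassen's invariance principle. {\it Ann. Probab.} {\bf 7}, 55--61.

\refitem Mijnheer, J. (1980). A strong approximation of partial sums of i.i.d.\ random variables with infinite variance. {\it Z. Wahrsch. verw. Gebiete} {\bf 52}, 1--7.

\refitem Ob\l\'oj, J. (2004). The Skorokhod embedding problem and its offspring. {\it Probab. Surv.} {\bf 1}, 321--392. arXiv:math/0401114.

\refitem O'Reilly, N.E. (1974). On the weak convergence of empirical processes in sup-norm metrics. {\it Ann. Probab.} {\bf 2}, 642--651.

\refitem Philipp, W. (1980). Weak and $L^p$-invariance principles for sums of $B$-valued random variables. {\it Ann. Probab.} {\bf 8}, 68--82.

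\refitem Pyke, R. and Shorack, G.R. (1968). Weak convergence of a two-sample empirical process and a new approach to Chernoff--Savage theorems. {\it Ann. Math. Statist.} {\bf 39}, 755--771.

\refitem Skorokhod, A.V. (1965). {\it Studies in the Theory of Random Processes}. Addison-Wesley, Reading, MA.

\refitem Szyszkowicz, B. (1996). Weighted approximations of partial sum processes in $D[0,\infty)$. I. {\it Studia Sci. Math. Hungar.} {\bf 31}, 323--353.

\refitem Szyszkowicz, B. (1997). Weighted approximations of partial sum processes in $D[0,\infty)$. II. {\it Studia Sci. Math. Hungar.} {\bf 33}, 305--320.

\end{document}
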